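\documentclass{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{\mathcal C}
\newcommand{\sK}{\mathcal K}
\newcommand{\sO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Endomorphisms of the tangent bundle of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tangent bundle of a Fano manifold of Picard number one is conjectured to be simple. We prove this when the tangents of the minimal rational curves and their Lie brackets span the tangent space, when the manifold is not covered by projective planes, and in dimension at most nine. The general case remains open.
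\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a long time the tangent bundle of a complex Fano manifold $X$ of Picard number one was expected to be stable. Stability holds if $n=\dim X\le 5$, and semistability if $n=6$; see \cite{PW95}, \cite{Hw98}. Stability also holds if $\operatorname{Pic}(X)$ has a very ample generator and the index of $X$ exceeds $\frac{n+1}{2}$, \cite{Hw01}. Kanemitsu \cite{Ka21} then found horospherical counterexamples, the smallest of dimension $14$. Hong showed that their tangent bundles still have no endomorphisms other than scalars, and stated the following weaker conjecture, \cite[Conj.~2]{Ho21}.

\begin{conjecture}\label{conj}
If $X$ is a Fano manifold of Picard number one, then $T_X$ is simple, i.e., $h^0(X,T_X\otimes\Omega^1_X)=1$.
\end{conjecture}

Apart from (semi)stability, the only general criterion we know of is due to Hwang \cite[Thm.~2]{Hw02}, see also \cite[Prop.~2.1]{Ho21}. It says that $T_X$ is simple if the tangent vectors of an irreducible family of rational curves of splitting type $\sO(2)\oplus\sO(1)^{p}\oplus\sO^{q}$ span the general tangent space. This is the criterion used in \cite{Ho21} and \cite{CHH22}. Minimal rational curves always exist, and the general one has such a splitting type, but their tangents need not span. In this paper we study the conjecture when they do not.

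\begin{notation}
A \emph{minimal rational component} of a projective manifold $X$ is an irreducible component $\sK$ of the space of rational curves on $X$ whose members through a general point $x$ form a non-empty proper family. Their tangent directions at $x$ form the variety of minimal rational tangents $\sC_x\subset\PP(T_{X,x})$; here $\PP$ denotes the space of lines. The linear spans of the $\sC_x$ define a distribution $D$ on a dense open subset of $X$. We set
$$D^0=0,\qquad D^1=D,\qquad D^{i+1}=D^i+[D,D^i]\quad (i\geq 1).$$
If $X$ is Fano of Picard number one, then $D^\mu=T_X$ for some $\mu$ (Lemma \ref{lem:gen}), and the smallest such $\mu$ is the \emph{depth} of $D$. The \emph{symbol algebra} at a general point $x$ is the graded nilpotent Lie algebra
$$\fg=\fg_1\oplus\dots\oplus\fg_\mu,\qquad \fg_i=D^i_x/D^{i-1}_x.$$
It is generated by $\fg_1=D_x$.
\end{notation}

For minimal rational curves, Hwang's criterion is the case $\mu=1$. Our main result is

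\begin{theorem}\label{thm:main}
Let $X$ be a Fano manifold of Picard number one, $\sK$ a minimal rational component and $x\in X$ a general point. Each of the following conditions implies that $T_X$ is simple.
\begin{enumerate}
\item $D+[D,D]=T_X$.
\item More generally, the centre of $\fg$ is contained in $\fg_{\mu-1}\oplus\fg_\mu$.
\item $\sC_x$ is not covered by lines.
\item There is no non-zero $A\in\operatorname{End}(D_x)$ with $A^2=0$ such that $\sC_x$ is invariant under $\exp(\CC A)$.
\item There is no finite morphism $\PP_2\to X$ whose image contains $x$.
\item $D$ has corank at most four.
\end{enumerate}
\end{theorem}

In numerical terms we obtain

\begin{theorem}\label{thm:num}
Let $X$ be an $n$-dimensional Fano manifold of Picard number one and index $r$. Then $T_X$ is simple if
\begin{enumerate}
\item $n\le 9$, or
\item $\operatorname{Pic}(X)$ has a very ample generator and $r\geq\frac n2-1$.
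\end{enumerate}
\end{theorem}

The main step needs no assumption on the Picard number, nor on the singularities of $\sC_x$.

\begin{theorem}\label{thm:key}
Let $X$ be a projective manifold with a minimal rational component $\sK$, and let $\phi$ be an endomorphism of $T_X$ with $\phi^2=0$. Then $\phi$ vanishes on $D+[D,D]$.
\end{theorem}

The idea is the following. Take two minimal rational curves through $x$, with tangents $\alpha$ and $\beta$, and suppose that $\phi[\alpha,\beta]\neq0$. Using $\phi$, each curve deforms the other one. A vector field on the space of pairs of curves shows that the two deformations have the same limit. Since the family of curves through $x$ is smooth at this limit, we get $\phi[\alpha,\beta]=0$ after all.

We do not prove Conjecture \ref{conj} in full. By Theorem \ref{thm:main}, what is left is

\begin{question}
Is $T_X$ simple when $n\ge10$, the manifold $X$ is covered by projective planes, and $\fg$ has a non-zero central element of degree at most $\mu-2$?
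\end{question}

Remark \ref{rem:limit} shows that the conditions we derive at a general point do not suffice to answer this.

\section{Some general results}

In this section and the next, $X$ is any projective manifold with a minimal rational component $\sK$.

\begin{notation}\label{not:H}
Fix an affine coordinate $t$ on $\PP_1$, and write $f'=df(\partial/\partial t)$ for a map $f:\PP_1\to X$. Let $H\subset\operatorname{Hom}(\PP_1,X)$ be the open set of free maps which are birational onto a member of $\sK$. Put
$$H_x=\{f\in H\mid f(0)=x\},\qquad G=\operatorname{Aut}(\PP_1,0).$$
We use the following facts; see \cite[II.2, II.3, IV.2]{Ko96} and \cite[Thm.~3.3, Thm.~3.4]{Ke02}.
\begin{enumerate}
\item $H$ is smooth and irreducible, with $T_fH=H^0(\PP_1,f^*T_X)$. The map $f\mapsto f(0)$ is a submersion, and $T_fH_x$ consists of the sections vanishing at $0$.
\item For general $f\in H$ we have $f^*T_X\simeq\sO(2)\oplus\sO(1)^{p}\oplus\sO^{q}$, where $p=\deg f^*T_X-2$.
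\item For $x$ in a dense Zariski open set $U\subset X$, the space $H_x$ is a principal $G$-bundle over a smooth projective, possibly disconnected, variety $\sK_x$ of dimension $p$. Every $f\in H_x$ satisfies $f'(0)\neq0$, and the tangent map
$$\tau_x:\sK_x\to\PP(T_{X,x}),\qquad [f]\mapsto[f'(0)],$$
is finite with image $\sC_x$.
\end{enumerate}
We shrink $U$ without further mention, so that all subsheaves of $T_X$ under consideration are subbundles over $U$.

A local section $\sigma$ of $H\to X$ defines a vector field $a(y)=\sigma(y)'(0)$, which we call a \emph{cone field}. The cone fields generate $D$ over $U$. Computations are made in local coordinates on $X$; a prime denotes $d/dt$, and $\partial_v$ is the derivative in the direction $v$.
\end{notation}

The first observation is the one underlying Hwang's criterion.

\begin{lemma}\label{lem:eigen}
Every endomorphism $\phi$ of $T_X$ acts on $D$ by a constant scalar. In particular, $\phi(D)=0$ if $\phi$ is nilpotent.
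\end{lemma}

\begin{proof}
For general $f\in H$, the space $\operatorname{Hom}(T_{\PP_1},f^*T_X)$ is spanned by $df$. Hence $\phi\circ df=\lambda(f)\,df$. Since $X$ is compact, the characteristic polynomial of $\phi$ is constant, so $\lambda(f)$ takes only finitely many values. We conclude by the irreducibility of $H$.
\end{proof}

For the rest of this section, $\phi$ is an endomorphism of $T_X$ with $\phi(D)=0$. We set $K=\ker\phi$ and $F=\im\phi$. For local sections $a,b$ of $K$ over $U$, differentiating $\phi a=\phi b=0$ gives
\begin{equation}\label{eq:B}
B(a,b):=\phi[b,a]=(\partial_a\phi)b-(\partial_b\phi)a .
\end{equation}
Thus $B$ is a tensor $\bigwedge^2K\to F$ over $U$.

\begin{lemma}\label{lem:sections}
Let $f\in H$ and $s\in H^0(\PP_1,f^*T_X)$.
\begin{enumerate}
\item If $s$ has a zero, then $\phi s=0$.
\item If $t\in\CC$ satisfies $f(t)\in U$ and $s(t)\in K$, then $(\phi s)'(t)=B(f'(t),s(t))$.
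\end{enumerate}
\end{lemma}

\begin{proof}
The identity $\phi f'=0$ holds on all of $H$. Differentiating it in the direction $s\in T_fH$, we get
\begin{equation}\label{eq:lin}
(\partial_s\phi)f'+\phi s'=0 .
\end{equation}
Let $T^+\subset f^*T_X$ be the sum of the summands of positive degree. For $t\in\CC$, every vector of $T^+_t$ has the form $s_1'(t)$ with a section $s_1$ vanishing at $t$. So (\ref{eq:lin}) gives $\phi(T^+)=0$. Since $f^*T_X/T^+$ is trivial, a section with a zero lies in $T^+$, and (1) follows. As to (2), combine $(\phi s)'=(\partial_{f'}\phi)s+\phi s'$ with (\ref{eq:lin}) and (\ref{eq:B}).
\end{proof}

Given $f\in H$ and $v\in T_{X,f(0)}$, choose a section $s$ of $f^*T_X$ with $s(0)=v$ and put
$$\xi_v(f)=\phi s\in H^0(\PP_1,f^*T_X).$$
By Lemma \ref{lem:sections}(1), this does not depend on $s$. It is holomorphic in $(f,v)$ and linear in $v$.

\begin{proposition}\label{prop:flow}
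Let $x\in U$ and $v\in K_x$. Then $\xi_v$ is a complete vector field on $H_x$, and
\begin{equation}\label{eq:xi}
\xi_v(f)'(0)=B(f'(0),v).
\end{equation}
\end{proposition}

\begin{proof}
We have $\xi_v(f)(0)=\phi v=0$, so $\xi_v$ is tangent to $H_x$. Equation (\ref{eq:xi}) is Lemma \ref{lem:sections}(2). By construction $\xi_v$ is $G$-invariant. Since $\sK_x=H_x/G$ is compact, the flow exists for all complex times in a disc which is independent of the initial point. Hence it exists for all times.
\end{proof}

We denote the flow of $\xi_v$ by $\psi^v_\zeta$, $\zeta\in\CC$. The next lemma is the isotropy property found by Hwang and Mok \cite[\S4]{HM98}. We include the proof because we need it at every point of $H_x$.

\begin{lemma}\label{lem:iso}
Let $x\in U$, $g\in H_x$ and $s_1,s_2\in T_gH_x$. Then $s_i'(0)\in D_x$ and $B(s_1'(0),s_2'(0))=0$.
\end{lemma}

\begin{proof}
The map $\hat\tau:H_x\to D_x$, $f\mapsto f'(0)$, has differential $s\mapsto s'(0)$. This gives the first claim. Let $f\in H_x$, $s\in T_fH_x$ and $v=s'(0)$. The section $s/t$ has value $v$ at $0$ and vanishes at $\infty$, so $\xi_v(f)=0$. By (\ref{eq:xi}), the $F_x$-valued one-form $B(\hat\tau,d\hat\tau)$ vanishes identically on $H_x$. Its exterior derivative, evaluated on $(s_1,s_2)$, is $2B(s_1'(0),s_2'(0))$.
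\end{proof}

\begin{lemma}\label{lem:lie}
Let $a$ be a local section of $D$ over $U$ and let $w$ be any local vector field. Then $[a,\phi w]-\phi[a,w]$ is a section of $D$.
\end{lemma}

\begin{proof}
Replacing $a$ by $ha$ for a function $h$ multiplies the expression by $h$, up to a multiple of $a$. So we may assume that $a$ is a cone field, given by a section $\sigma$. Fix a point $y$, and for $v\in T_{X,y}$ put $s_v=d\sigma(v)$. Then $s_v(0)=v$ and $s_v'(0)=\partial_va$. Therefore $s=\phi s_w-s_{\phi w}$ vanishes at $0$, and
$$s'(0)=(\partial_a\phi)w+\phi\,\partial_wa-\partial_{\phi w}a=[a,\phi w]-\phi[a,w].$$
By Lemma \ref{lem:iso}, $s'(0)\in D_y$.
\end{proof}

\section{Pairs of minimal rational curves}

In this section we prove Theorem \ref{thm:key}. So assume $\phi^2=0$; then $\phi(D)=0$ by Lemma \ref{lem:eigen}. If a section $s$ has value $w$ at $0$, then $\phi s$ has value $\phi w$. Hence $\xi_{\phi w}(f)=\phi^2s$, that is,
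\begin{equation}\label{eq:xiF}
\xi_v(f)=0\quad\text{for all } x\in U,\ f\in H_x,\ v\in F_x .
\end{equation}

\begin{notation}
Consider the manifold
$$P=\{(f,h)\in H\times H\mid f(0)=h(0)\in U\},\qquad \pi(f,h)=f(0).$$
Its tangent vectors are the pairs of sections of $f^*T_X$ and $h^*T_X$ with the same value at $0$. We regard
$$\alpha=f'(0),\qquad\beta=h'(0),\qquad z=B(\alpha,\beta)$$
as sections of $\pi^*T_X$. By (\ref{eq:xi}), both $\xi_\beta(f)/t$ and $-\xi_\alpha(h)/t$ are holomorphic sections with value $z$ at $0$. So
$$\eta(f,h)=\Bigl(\frac{\xi_\beta(f)}{t},\,-\frac{\xi_\alpha(h)}{t}\Bigr)$$
is a holomorphic vector field on $P$ with $d\pi(\eta)=z$. The involution $(f,h)\mapsto(h,f)$ sends $\eta$ to $-\eta$. Finally, define the holomorphic map
$$u:P\times\CC\times\PP_1\to X,\qquad u(f,h,\zeta,t)=\psi^\beta_\zeta(f)(t).$$
\end{notation}

The flow $\psi^\beta$ moves only the first curve, whereas $\eta$ treats both curves alike. The next proposition relates the two.

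\begin{proposition}\label{prop:compare}
Let $(f_y,h_y)$, $|y|<\epsilon$, be the integral curve of $\eta$ starting at $(f,h)$. Then
$$\psi^\beta_\zeta(f)(t)=f_{\zeta t}(t)\qquad\text{for all }\zeta,t\in\CC\text{ with }|\zeta t|<\epsilon .$$
\end{proposition}

\begin{proof}
(A) The second projection $P\to H$ is a submersion. So locally on $P$ there is a vector field $\rho$ whose second component is $h'\in T_hH$; in particular $d\pi(\rho)=\beta$. We claim that
\begin{equation}\label{eq:comm}
d\pi([\eta,\rho])\in F .
\end{equation}
Let $\eta_2$ be the second component of $\eta$. In coordinates,
$$d\pi([\eta,\rho])=\eta(\beta)-\rho(z)=\eta_2'(0)-\rho(z).$$
Let $\theta$ be a local one-form on $U$ annihilating $F$. Then $\theta(\eta_2(t))=0$ for small $t$, and $\theta(z)=0$ on $P$. We differentiate the first identity at $t=0$ and the second one along $\rho$:
$$(\partial_\beta\theta)(z)+\theta(\eta_2'(0))=0,\qquad(\partial_\beta\theta)(z)+\theta(\rho(z))=0 .$$
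Subtracting gives (\ref{eq:comm}).

\smallskip\noindent
(B) Let $\nu$ be a tangent vector of $P$. For fixed $\zeta$, the derivative $du(\nu)$ is a section of $\psi^\beta_\zeta(f)^*T_X$ with value $d\pi(\nu)$ at $t=0$. Hence
$$\phi\,du(\nu)=\xi_{d\pi(\nu)}\bigl(\psi^\beta_\zeta(f)\bigr).$$
We take $\nu=\rho$ and $\nu=[\eta,\rho]$. Using (\ref{eq:xiF}) and (\ref{eq:comm}), we get
\begin{equation}\label{eq:pde}
\frac{\partial u}{\partial\zeta}=\phi\,du(\rho),\qquad\phi\,du([\eta,\rho])=0 .
\end{equation}

\smallskip\noindent
(C) Fix $t\in\CC$. On $P\times\CC$ consider the vector field $\delta=t\eta-\partial/\partial\zeta$, and put $J=du(\delta)$. Along $\zeta=0$, both $t\,du(\eta)$ and $\partial u/\partial\zeta$ equal $\xi_\beta(f)(t)$, so $J$ vanishes there. Notice that $\delta$ commutes with $\partial/\partial\zeta$ and that $[\delta,\rho]=t[\eta,\rho]$. We apply $\delta$ to the first equation in (\ref{eq:pde}), written in coordinates near a point of $P\times\{0\}$. By the second equation the commutator term drops out, and we obtain
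$$\frac{\partial J}{\partial\zeta}=(\partial_J\phi)\,du(\rho)+\phi\,\rho(J).$$
The right hand side is linear in $J$ and contains no derivative in $\zeta$. So if $J$ is divisible by $\zeta^k$ with $k\geq1$, it is divisible by $\zeta^{k+1}$. Thus $J=0$ near $P\times\{0\}$, and hence on $P\times\CC$ by the identity theorem.

Consequently $u(\,\cdot\,,t)$ is constant along the integral curve
$$\kappa\mapsto(f_{\kappa t},h_{\kappa t},\zeta-\kappa)$$
of $\delta$. Comparing $\kappa=0$ and $\kappa=\zeta$ gives the assertion.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $(f,h)\in P$ be a point with $z\neq0$, and let $x=\pi(f,h)$. Then there are $g\in H_x$ and $s_1,s_2\in T_gH_x$ with $s_1'(0)=\alpha$ and $s_2'(0)=\beta$.
\end{proposition}

\begin{proof}
With the notation of Proposition \ref{prop:compare}, put $c(y)=f_y(0)=h_y(0)$, so that $c'(0)=z$. For $\lambda\in\CC^*$ define $g_\lambda\in H_x$ by
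$$g_\lambda(y)=\psi^\beta_{1/\lambda}(f)(\lambda y).$$
By Proposition \ref{prop:compare}, $g_\lambda(y)=f_y(\lambda y)$ for $|y|<\epsilon$. Hence $g_\lambda\to c$ uniformly near $y=0$ as $\lambda\to0$, and
\begin{equation}\label{eq:tangent}
g_\lambda'(0)=z+\lambda\alpha .
\end{equation}

We show that $g_\lambda$ converges in $H_x$. Let $\lambda_k\to0$. Since $\sK_x$ is compact, after passing to a subsequence we can write
$$g_{\lambda_k}(y)=e_k\Bigl(\frac{a_ky}{1-b_ky}\Bigr),\qquad a_k\in\CC^*,\ b_k\in\CC,$$
with $e_k\to e$ in $H_x$. Then
$$g_{\lambda_k}'(0)=a_ke_k'(0),\qquad g_{\lambda_k}''(0)=a_k^2e_k''(0)+2a_kb_ke_k'(0).$$
The left hand sides converge, the first one to $z\neq0$, and $e'(0)\neq0$ by Notation \ref{not:H}(3). So $a_k$ converges in $\CC^*$ and $b_k$ converges in $\CC$. Thus $g_{\lambda_k}$ converges to some $g\in H_x$ whose germ at $0$ is $c$. This germ determines $g$, so the limit does not depend on the sequence.

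By Riemann's extension theorem, $\lambda\mapsto g_\lambda$ extends to a holomorphic map $\CC\to H_x$ with $g_0=g$. By (\ref{eq:tangent}), its derivative $s_1\in T_gH_x$ at $\lambda=0$ satisfies $s_1'(0)=\alpha$.

Now apply the same argument to $(h,f)$. The integral curve of $\eta$ through this point is $(h_{-y},f_{-y})$. So the limit has germ $c(-y)$ and is therefore the map $y\mapsto g(-y)$. We obtain a tangent vector $s$ of $H_x$ at this map with $s'(0)=\beta$, and we put $s_2(y)=-s(-y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
If $z\neq0$ at some point of $P$, then Proposition \ref{prop:limit} and Lemma \ref{lem:iso} give $z=B(\alpha,\beta)=0$, a contradiction. So $z=0$ on $P$. The vectors $f'(0)$, $f\in H_x$, span $D_x$. Hence $B$ vanishes on $\bigwedge^2D$, that is, $\phi([D,D])=0$.
\end{proof}

\begin{remark}
The compactness of $\sK_x$ is essential. Let $Y$ be the variety of lines on the five-dimensional quadric, with its contact form $T_Y\to L$. Let $\varpi:X\to Y$ be the $\PP_1$-bundle compactifying the total space of $L$. The composition
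$$\phi:T_X\to\varpi^*T_Y\to\varpi^*L\to T_{X/Y}\subset T_X$$
has square zero. The sections of $L$ over the lines of $Y$ have a splitting type as in Notation \ref{not:H}(2), and their tangents span $\ker\phi$, which is not integrable. But those through a general point do not form a proper family.
\end{remark}

\section{Fano manifolds: the symbol algebra}

From now on $X$ is a Fano manifold of Picard number one. We fix a minimal rational component $\sK$; for instance, any covering family of minimal degree is one. The following lemma is well known, cf.\ \cite[\S4]{HM98}.

\begin{lemma}\label{lem:gen}
We have $D^\mu=T_X$ for some $\mu$.
\end{lemma}

\begin{proof}
The union of the $D^i$ is closed under brackets. Let $Q$ be the quotient of $T_X$ by its saturation; $Q$ is locally free outside a set $S$ of codimension at least two. A general member of $\sK$ avoids $S$ by \cite[II.3.7]{Ko96} and lies in a leaf. Along it $Q$ carries the flat Bott connection, hence has degree zero. On the other hand $X$ is rationally connected, so there is a very free rational curve avoiding $S$, and $Q$ is ample on this curve. Since $\rho(X)=1$, it follows that $Q=0$.
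\end{proof}

Let $\phi$ be an endomorphism with $\phi(D^j)=0$ for some $j\geq1$. Lemma \ref{lem:lie} and induction on $i$ give
\begin{equation}\label{eq:lower}
\phi(D^{j+i})\subset D^i\qquad\text{for all }i\geq0 .
\end{equation}

\begin{lemma}\label{lem:nil}
If $T_X$ is not simple, it has an endomorphism $\phi\neq0$ with $\phi^2=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:eigen}, there is a non-zero endomorphism vanishing on $D$. It is nilpotent by (\ref{eq:lower}) and Lemma \ref{lem:gen}. Take its last non-zero power.
\end{proof}

\begin{notation}\label{not:phi}
Suppose that $T_X$ is not simple, and fix $\phi$ as in Lemma \ref{lem:nil}. Let $j$ be the largest integer with $\phi(D^j)=0$. By Theorem \ref{thm:key},
$$2\le j<\mu .$$
Let $x$ be a general point. By (\ref{eq:lower}), $\phi$ induces a linear map $\phi_0:\fg\to\fg$ of degree $-j$ with $\phi_0^2=0$. We set
$$I=\im\phi_0,\qquad Z=\phi_0(\fg_{j+1})=I\cap\fg_1 .$$
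By the choice of $j$, we have $Z\neq0$. Let $\hat\sC\subset\fg_1$ be the affine cone over $\sC_x$, and put
$$\hat\sC^\circ=\{\alpha\in\hat\sC\mid\phi_0[\alpha,\fg_j]\neq0\}.$$
The condition $B(f'(0),D^j)\neq0$ defines a non-empty Zariski open subset of the irreducible variety $H$. Since $x$ is general, $\hat\sC^\circ$ is therefore dense in $\hat\sC$. In particular it spans $\fg_1$.
\end{notation}

\begin{proposition}\label{prop:structure}
In the situation of Notation \ref{not:phi}, the following holds.
\begin{enumerate}
\item $I$ is a graded ideal of $\fg$ with $\phi_0(I)=0$. It contains a non-zero homogeneous central element of degree at most $\mu-2$.
\item For $v\in\fg_j$, the endomorphism $A_v(a)=\phi_0[v,a]$ of $\fg_1$ has square zero, and $\exp(\CC A_v)$ preserves $\hat\sC$.
\item $\sC_x$ is covered by lines which meet $\PP(Z)$, and $x$ lies in the image of a finite morphism $\PP_2\to X$.
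\item $\phi_0[\alpha,[\alpha,v]]=0$ for all $\alpha\in\hat\sC$ and $v\in\fg_{j-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $a\in\fg_1$ and $w\in\fg_{j+i}$ with $i\geq1$. By Lemma \ref{lem:lie}, we have $[a,\phi_0w]=\phi_0[a,w]$ in $\fg_{i+1}$. Since $\fg_1$ generates $\fg$, the image $I$ is an ideal. It is killed by $\phi_0$ because $\phi_0^2=0$. It is non-zero and lives in degrees at most $\mu-j\le\mu-2$, and its non-zero piece of highest degree is central.

\smallskip\noindent
(2) We have $A_v(\fg_1)\subset Z$ and $A_v(Z)\subset\phi_0(I)=0$, so $A_v^2=0$. Lift $v$ to $D^j_x\subset K_x$; then $A_v=B(\,\cdot\,,v)$ on $D_x$. Integrating (\ref{eq:xi}) gives
$$\psi^v_\zeta(f)'(0)=\exp(\zeta A_v)\alpha=\alpha+\zeta A_v\alpha,\qquad\alpha=f'(0),$$
for all $f\in H_x$. This proves (2).

\smallskip\noindent
(3) Let $\alpha=f'(0)\in\hat\sC^\circ$ and choose $v$ with $A_v\alpha\neq0$. Since $A_v$ is nilpotent, $\alpha$ and $A_v\alpha\in Z$ are independent. By (2) they span a line $\ell\subset\sC_x$. The first claim follows, as $\hat\sC^\circ$ is dense.

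The map $\zeta\mapsto[\psi^v_\zeta(f)]$ is a holomorphic section of the finite morphism $\tau_x$ over the complement of a point in $\ell$. Hence it extends to $\ell$. Pull back the $\PP_1$-bundle $H_x\times^G\PP_1\to\sK_x$ to $\ell$. The section $t=0$ has normal bundle $\sO_\ell(-1)$, so we get the blow-up of $\PP_2$ at a point. The evaluation map to $X$ contracts this section to $x$. It therefore factors through a non-constant, hence finite, morphism $\PP_2\to X$.

\smallskip\noindent
(4) First note that $D\not\subset F$. Otherwise Lemma \ref{lem:lie} would give $[D,F]\subset F$, and $F=T_X$ by Lemma \ref{lem:gen}. By continuity it thus suffices to treat $\alpha=f'(0)$, where $f$ has the splitting type of Notation \ref{not:H}(2) and $\alpha\notin F_x$.

Represent $v$ by a local section of $D^{j-1}$, again called $v$. Let $\sigma$ be a local section of $H\to X$ through $f$, with cone field $a$, and put $s=d\sigma(v(x))$. Since $\phi(D^j)=0$, we have $B(D,v)=0$. So by (\ref{eq:xi}), the section $\phi s$ has a double zero at $0$ and is therefore a multiple of $t^2f'$. It takes values in $F$, whereas $\alpha\notin F_x$. Hence $\phi s=0$.

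Lemma \ref{lem:sections}(2) now gives $B(f'(t),s(t))=0$ for small $t$, and therefore
$$B\bigl(f'(t),\,s(t)-v(f(t))\bigr)=0 .$$
The second argument vanishes at $t=0$, with derivative $\partial_va-\partial_av=[v,a]$. Dividing by $t$ and letting $t\to0$, we obtain $B(\alpha,[v,a])=0$. This is (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)--(5)]
Suppose that $T_X$ is not simple. Then $\mu\geq3$ by Notation \ref{not:phi}, so condition (1) fails. Condition (2) fails by Proposition \ref{prop:structure}(1). Conditions (3) and (5) fail by Proposition \ref{prop:structure}(3). Since $Z\neq0$, some $A_v$ is non-zero, and condition (4) fails by Proposition \ref{prop:structure}(2).
\end{proof}

\section{Low dimensions and large index}

We need the following known results on the variety of minimal rational tangents at a general point.

\begin{proposition}\label{prop:known}
Let $p=\dim\sC_x$.
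\begin{enumerate}
\item An irreducible component of $\sC_x$ which is a cone is a linear subspace.
\item If all components of $\sC_x$ are linear, they are pairwise disjoint.
\item If $\sC_x$ is smooth and irreducible and $2p+2>\rk D$, then $D$ is integrable; hence $D=T_X$.
\item If the members of $\sK$ are lines in a projective embedding of $X$, then $\sC_x$ is smooth.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) see \cite[Prop.~13]{HM04}, for (2) see \cite[Prop.~2.2]{Hw07}, and for (4) see \cite[Prop.~1.5]{Hw01}. In (3), Zak's theorem on tangencies implies that the tangent lines of $\sC_x$ span $\bigwedge^2D_x$, \cite[Prop.~1.3.2]{HM99}. So $D$ is integrable by \cite[(4.2)]{HM98}, and Lemma \ref{lem:gen} applies.
\end{proof}

\begin{proposition}\label{prop:count}
In the situation of Notation \ref{not:phi}, we have
\begin{enumerate}
\item $\dim\fg_{j+1}\geq\dim Z\geq2$;
\item $\dim\fg_2+\dots+\dim\fg_j\geq\max(3,j)$;
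\item $\dim\fg_1\geq4$, and $\dim\fg_1\geq5$ if $j\le3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $\dim Z=1$. By Proposition \ref{prop:structure}(3), every component of $\sC_x$ is a cone with vertex $\PP(Z)$. By Proposition \ref{prop:known}(1) and (2), $\sC_x$ is a single linear space, so $\sC_x=\PP(D_x)$. Then $D=T_X$ by Proposition \ref{prop:known}(3), contradicting $\mu\geq3$.

\smallskip\noindent
(2) For $\alpha\in\hat\sC^\circ$, let $N_\alpha\subsetneq\fg_j$ be the kernel of $v\mapsto\phi_0[\alpha,v]$. By Proposition \ref{prop:structure}(4),
$$[\alpha,\fg_{j-1}]\subset N_\alpha .$$
So the proper subspaces $N_\alpha$ span $\fg_j$, and $\dim\fg_j\geq2$. This proves the claim for $j\geq3$.

Suppose that $j=2$ and $\dim\fg_2=2$. Choose $\alpha,\beta,\gamma\in\hat\sC^\circ$ with $\phi_0[\alpha,[\beta,\gamma]]\neq0$. Then $N_\beta=N_\gamma=\CC[\beta,\gamma]$, and this line meets $N_\alpha$ only in $0$. Since $[\alpha,\beta]\in N_\alpha\cap N_\beta$ and $[\alpha,\gamma]\in N_\alpha\cap N_\gamma$, both brackets vanish. The Jacobi identity gives $[\alpha,[\beta,\gamma]]=0$, a contradiction.

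\smallskip\noindent
(3) The map $\phi_0$ kills the ideal $I$, which contains $Z$. So if some vectors of $\hat\sC$ span $\fg_1/Z$, then $Z$ is spanned by the images under $\phi_0$ of the Lie monomials of degree $j+1$ in these vectors. In particular $\dim\fg_1/Z\geq2$, and $\dim\fg_1\geq4$ by (1).

Suppose that two vectors $\alpha,\beta\in\hat\sC$ span $\fg_1/Z$, and put $w=[\alpha,\beta]$. If $j=2$, the monomials $[\alpha,w]$ and $[\beta,w]$ are killed by $\phi_0$ by Proposition \ref{prop:structure}(4), so $Z=0$. If $j=3$, the same holds for $[\alpha,[\alpha,w]]$ and $[\beta,[\beta,w]]$, while $[\alpha,[\beta,w]]=[\beta,[\alpha,w]]$; so $\dim Z\le1$. Both cases contradict (1). Hence $\dim\fg_1/Z\geq3$ if $j\le3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(6) and of Theorem \ref{thm:num}]
Suppose that $T_X$ is not simple. By Proposition \ref{prop:count}(1) and (2),
\begin{equation}\label{eq:corank}
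n-\rk D\geq5 .
\end{equation}
This proves Theorem \ref{thm:main}(6). Using also Proposition \ref{prop:count}(3), we get $n\geq5+3+2$ if $j\le3$, and $n\geq4+4+2$ if $j\geq4$. So $n\geq10$, which proves Theorem \ref{thm:num}(1).

Assume now that the ample generator $L$ of $\operatorname{Pic}(X)$ is very ample and that $r\geq\frac n2-1$. Let $d$ be the $L$-degree of the members of $\sK$, so that $p=rd-2$. If $d\geq2$, then $\rk D\geq p+1\geq n-3$, contradicting (\ref{eq:corank}). If $d=1$, then $\sC_x$ is smooth by Proposition \ref{prop:known}(4), and
$$2p+2=2r-2\geq n-4>\rk D .$$
Any two $p$-dimensional subvarieties of $\PP(D_x)$ therefore meet, so $\sC_x$ is irreducible. Proposition \ref{prop:known}(3) gives $D=T_X$, again contradicting (\ref{eq:corank}).
\end{proof}

\begin{remark}\label{rem:limit}
In dimension ten, the conditions found above on $\fg$, $\phi_0$ and $\sC_x$ can be satisfied. Let $\mathfrak n$ be the three-step nilpotent Lie algebra generated by $a_1,a_2,a_3$ with the relations $[a_i,[a_i,a_k]]=0$. Its graded pieces have dimensions $3,3,2$. The last one is spanned by the elements $w_i=[a_i,[a_{i+1},a_{i+2}]]$, with indices taken modulo $3$.

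Put $\fg=\mathfrak n\oplus Z$, where $Z$ is central of dimension two and degree one. Let $\phi_0$ be an isomorphism $\fg_3\to Z$, and let $\sC$ be the union of the three disjoint lines $\PP\langle a_i,\phi_0w_i\rangle$. These data have all the algebraic properties listed in Propositions \ref{prop:structure} and \ref{prop:count}, with $j=2$. We do not claim that they come from a Fano manifold; excluding such configurations requires further arguments.
\end{remark}

\end{document}
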